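\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\gl}{\lambda}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Partition functions of spin-systems on arbitrary regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Galvin bounded the partition function of an arbitrarily weighted spin-system on a $d$-regular bipartite graph by partition functions on $K_{d,d}$. Sah, Sawhney, Stoner and Zhao obtained a bound of this type for triangle-free graphs. We determine what survives when nothing is assumed about the graph: the analogous bound with $K_{a,b}$ holds for all $d$-regular graphs and all weights if and only if $a+b\le d+1$. For antiferromagnetic weights we deduce that the $K_{d,d}$ bound holds on every $d$-regular graph up to a factor $d^{O(1)}$ per vertex, whatever the number of spins. We also show that a factor polynomial in $d$ is necessary. This disproves the conjecture of Sah, Sawhney, Stoner and Zhao that antiferromagnetic models are biclique-maximizing, even for regular graphs. The main tool is an entropy inequality obtained from a random ordering of the vertices.
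\end{abstract}

\section{Introduction and statement of results}

Let $G=(V,E)$ be a finite simple graph on $n$ vertices and $\Omega$ a finite set of spins. A {\em system of weights} $W$ consists of non-negative reals $\gl_{i,v}$ and $\gl_{ij,uv}=\gl_{ji,uv}$, for $i,j\in\Omega$, $v\in V$ and $uv\in E$. Its {\em partition function} is
$$
Z^W(G)=\sum_{f:V\to\Omega}\ \prod_{v\in V}\gl_{f(v),v}\prod_{uv\in E}\gl_{f(u)f(v),uv}.
$$
If all vertex weights are $1$ and all edges carry the same matrix $A$, we write $\hom(G,A)$. When $A$ is the adjacency matrix of a graph $H$ (loops allowed), this is the number $\hom(G,H)$ of homomorphisms from $G$ to $H$. Extending work of Kahn \cite{Kahn}, Galvin and Tetali \cite{GT} showed that every $d$-regular bipartite $G$ satisfies
\begin{equation}\label{gt}
\hom(G,H)^{1/n}\le \hom(K_{d,d},H)^{1/2d}.
\end{equation}

To state the weighted results, let $G$ be $d$-regular, $d\ge1$. Write $N(v)$ for the neighbourhood of $v$ and $N[v]=N(v)\cup\{v\}$. For $a,b\ge 1$ and a $b$-element set $S\subseteq N(v)$, put
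$$
Z^{v,S}_{a,b}=\sum_{y\in\Omega^S}\ \prod_{u\in S}\gl_{y_u,u}\left(\sum_{i\in\Omega}\gl_{i,v}\prod_{u\in S}\gl_{iy_u,uv}^{\kappa}\right)^{a},
\qquad \kappa=\frac{d(a+b)}{2ab}.
$$
This is the partition function of the $K_{a,b}$ formed by $S$ and $a$ copies of $v$. The exponent $\kappa$ is the ratio of the average degrees of $G$ and $K_{a,b}$. It equals $1$ if $a=b=d$, and it has no effect on weights that are $0$ or $1$. Similarly, for $uv\in E$ let $Z^{uv}_k$ be the partition function of the $K_{k,k}$ formed by $k$ copies of $u$ and $k$ copies of $v$, with edge weights $\gl_{ij,uv}^{d/k}$. H\"older's inequality, applied to the sum over the spins of the copies of $v$, gives
\begin{equation}\label{holder}
Z^{v,S}_{k,k}\le\prod_{u\in S}\left(Z_k^{uv}\right)^{1/k}.
\end{equation}

The following are the regular cases of results of Galvin \cite{Gal06} and of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}.

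\begin{thm}[\cite{Gal06}]\label{thm-galvin}
If $G$ is $d$-regular and bipartite, and ${\cal O}$ is one of its two classes, then
$Z^W(G)\le\prod_{v\in{\cal O}}\big(Z^{v,N(v)}_{d,d}\big)^{1/d}$ for every $W$.
\end{thm}

\begin{thm}[\cite{SSSZ}]\label{thm-sssz}
If $G$ is $d$-regular and triangle-free, then
$Z^W(G)\le\prod_{uv\in E}(Z^{uv}_d)^{1/d^2}$ for every $W$.
\end{thm}

Theorem \ref{thm-sssz} fails for every $G$ that contains a triangle \cite{SSSZ}. Nor can (\ref{gt}) be repaired by allowing $K_{d+1}$ as a second extremal graph \cite{Sernau}. The bounds available for general graphs include that of Madiman and Tetali \cite{MT}, which depends on an ordering of the vertices, and an asymptotic one of Galvin \cite{Gal13}; see \cite{Zhao} for a survey. Our main result has the form of Theorem \ref{thm-galvin}, and assumes nothing about $G$ beyond regularity.

\begin{thm}\label{thm-main}
Let $a,b\ge1$ with $a+b\le d+1$. For every $d$-regular graph $G$ and every system of weights $W$,
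\begin{equation}\label{main}
Z^W(G)\le\prod_{v\in V}\ \prod_{S\subseteq N(v),\,|S|=b}\left(Z^{v,S}_{a,b}\right)^{\frac{1}{(a+b)\binom db}}.
\end{equation}
\end{thm}

For $a=b=d$, inequality (\ref{main}) is the geometric mean of the two bounds that Theorem \ref{thm-galvin} gives for the two classes. Without bipartiteness, the range $a+b\le d+1$ is best possible for every $d$. Indeed, take $G=K_{d+1}$ with two spins, unit vertex weights and the identity matrix on each edge. The two sides of (\ref{main}) are then $2$ and $2^{(d+1)/(a+b)}$.

For homomorphisms we can say exactly which connected graphs may replace $K_{d,d}$ in (\ref{gt}).

\begin{cor}\label{cor-char}
Let $F$ be a connected graph with at least one edge. The inequality
$$
\hom(G,H)^{1/|V(G)|}\le\hom(F,H)^{1/|V(F)|}
$$
holds for all $d$-regular $G$ and all $H$ if and only if $F$ is bipartite and has at most $d+1$ vertices.
\end{cor}

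Such an $F$ is a spanning subgraph of some $K_{a,b}$ with $a+b\le d+1$, so sufficiency follows from Theorem \ref{thm-main}. For necessity, use the example above together with the pair $G=K_{d,d}$, $H=K_2$.

As an application, let $\eta$ be the largest value of $|P||Q|$ over sets $P,Q\subseteq V(H)$ that are completely joined to each other. Then $\eta^k\le\hom(K_{k,k},H)\le4^{|V(H)|}\eta^k$. Taking $a=b=\lceil d/2\rceil$, we find that every $d$-regular $G$ satisfies
$$
\hom(G,H)^{1/n}\le 4^{|V(H)|/d}\,\hom(K_{d,d},H)^{1/2d}.
$$
This gives the rate $O_H(1/d)$ in the asymptotic bound of \cite{Gal13}.

\medskip

A symmetric non-negative matrix is {\em antiferromagnetic} if it has at most one positive eigenvalue, counted with multiplicity. The hard-core model, proper colourings and the antiferromagnetic Ising and Potts models all have such matrices. For these weights it has been expected that triangles cost nothing.

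\begin{conj}[{\cite[Conjecture 1.16]{SSSZ}}]\label{conj}
Suppose that all edges carry the same antiferromagnetic matrix and all vertices the same weights. Then for every $G$ without isolated vertices,
$$
Z(G)\le\prod_{uv\in E}Z(K_{d(u),d(v)})^{\frac1{d(u)d(v)}},
$$
where $Z$ is the partition function of this model and $d(u)$ is the degree of $u$.
\end{conj}

This is proved in \cite{SSSZ} for two spins and for partially looped complete graphs. Lee, Oh and Seo \cite{LOS} proved it for certain $G$, including cliques. Lee and Seo \cite{LS} recently established the companion lower bound by cliques, and list the conjecture as open. We show that on regular graphs it holds up to a polynomial factor per vertex, even for weights that vary over the graph, and that such a factor cannot be avoided.

\begin{thm}\label{thm-upper}
There is an absolute constant $C$ with the following property. If $G$ is $d$-regular, $d\ge2$, and $(\gl_{ij,uv})_{i,j}$ is antiferromagnetic for each $uv\in E$, then
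$$
Z^W(G)\le d^{Cn}\prod_{uv\in E}\left(Z^{uv}_d\right)^{1/d^2}.
$$
\end{thm}

\begin{thm}\label{thm-counter}
Conjecture \ref{conj} is false, in both of the following ways.
\begin{itemize}
\item[(i)] There is $c>0$ such that for every $d\ge5$ there are a $d$-regular graph $G$ and an antiferromagnetic matrix $A$ with
$$
\hom(G,A)^{1/n}\ge c\,d^{1/120}\hom(K_{d,d},A)^{1/2d}.
$$
\item[(ii)] The conjecture fails for a model with seven spins on an irregular graph with six vertices.
\end{itemize}
\end{thm}

So the supremum of $\hom(G,A)^{1/n}/\hom(K_{d,d},A)^{1/2d}$, over $d$-regular $G$ and non-zero antiferromagnetic $A$, is $d^{\Theta(1)}$ as $d\to\infty$. We do not determine the exponent. Part (i) contradicts the conjecture only for large $d$, and the case of the Potts model remains open.

Theorems \ref{thm-main}, \ref{thm-upper} and \ref{thm-counter} are proved in Sections \ref{sec-main}, \ref{sec-upper} and \ref{sec-counter}. On triangle-free graphs Theorem \ref{thm-main} does not recover Theorem \ref{thm-sssz}, and we end the introduction with a question about the range between them. Theorem \ref{thm-main} answers it for $t=d-1$, and \cite{SSSZ} does so for $t=0$ and $a=b=d$.

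\begin{question}
Let $G$ be $d$-regular, with each edge in at most $t$ triangles. Is $\hom(G,H)^{1/n}\le\hom(K_{a,b},H)^{1/(a+b)}$ whenever $1\le a,b\le d$ and $a+b\le 2d-t$?
\end{question}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

The theorem follows from an inequality for arbitrary random variables. All our random variables take finitely many values, $H(\cdot)$ now denotes entropy, logarithms are natural, and $X_S=(X_u:u\in S)$.

\begin{thm}\label{thm-entropy}
Let $G$ be $d$-regular, let $X=(X_v:v\in V)$ be a random vector, and let $a,b\ge1$ with $a+b\le d+1$. Then
$$
(a+b)H(X)\le\sum_{v\in V}\E_S\big[H(X_S)+aH(X_v|X_S)\big],
$$
where $S$ is a uniformly chosen $b$-subset of $N(v)$.
\end{thm}

We use the chain rule, the fact that conditioning does not increase entropy, and two further standard facts. Shearer's Lemma \cite{CFGS} says that if each vertex lies in exactly $t$ members of a family ${\cal A}$ of subsets of $V$ (repeats allowed), then $tH(X)\le\sum_{S\in{\cal A}}H(X_S)$. The variational principle says that for a non-negative function $w$ on a finite set and a random element $Y$ of its support,
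\begin{equation}\label{gibbs}
\log\sum_y w(y)\ge H(Y)+\E\log w(Y),
\end{equation}
with equality when the distribution of $Y$ is proportional to $w$.

\medskip

\noindent{\em Proof of Theorem \ref{thm-main}:} We may assume $Z^W(G)>0$. Let $X:V\to\Omega$ be chosen with probability proportional to its weight, and put $\ell_v=\E\log\gl_{X_v,v}$ and $\ell_{uv}=\E\log\gl_{X_uX_v,uv}$. Then
$$
\log Z^W(G)=H(X)+\sum_{v\in V}\ell_v+\sum_{uv\in E}\ell_{uv}.
$$
Given $v$ and $S$, assign spins to $K_{a,b}$ by taking $X_S$ together with $a$ copies of $X_v$ that are conditionally independent given $X_S$. By (\ref{gibbs}),
$$
\log Z^{v,S}_{a,b}\ge H(X_S)+aH(X_v|X_S)+a\ell_v+\sum_{u\in S}(\ell_u+a\kappa\ell_{uv}).
$$
Average over $S$ and sum over $v$. Each $\ell_v$ acquires the coefficient $a+b$, and each $\ell_{uv}$ the coefficient $2a\kappa b/d=a+b$. Theorem \ref{thm-entropy} now gives (\ref{main}). \qed

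\medskip

In the arguments of \cite{Kahn,GT,Gal06}, one class of the bipartition is bounded by Shearer's Lemma and the other by conditioning on neighbours. We order the vertices at random, as in \cite{Rad}, and treat a vertex in one way or the other according to how many of its neighbours precede it. The next lemma reconciles the two treatments.

\begin{lemma}\label{lem-swap}
Let $P$ be the set of vertices preceding $v$ in a uniformly random ordering of $V$. Let $A,B\subseteq V\setminus\{v\}$ with $|A|=|B|$, and let $f$ be a real function on subsets of $B$ that is non-increasing under inclusion. Then for every $b$,
$$
\E\big[f(P\cap B)\one_{\{|P\cap A|<b\}}\big]\le\E\big[f(P\cap B)\one_{\{|P\cap B|<b\}}\big].
$$
\end{lemma}

\noindent{\em Proof:} Condition on $P\cap A\cap B=C$, and let $i=|P\cap(A\setminus B)|$ and $j=|P\cap(B\setminus A)|$. The conditional distribution of $P$ is invariant under permutations of $A\triangle B$. Hence $(i,j)$ and $(j,i)$ have the same distribution, and given $(i,j)$ the set $P\cap(B\setminus A)$ is a uniform $j$-subset of $B\setminus A$. So $\E[f(P\cap B)\mid i,j]=g(j)$ for a non-increasing function $g$. The function $\chi(j)=\one_{\{|C|+j<b\}}$ is also non-increasing. The right side minus the left side is
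$$
\E\big[g(j)(\chi(j)-\chi(i))\big]=\tfrac12\,\E\big[(g(j)-g(i))(\chi(j)-\chi(i))\big]\ge0.
$$
\qed

\medskip

\noindent{\em Proof of Theorem \ref{thm-entropy}:} Choose uniformly a vertex $v$, then a $b$-subset $S$ of $N(v)$, and then a $(b-1)$-subset $S'$ of $S$. Averaging over these choices, put
$$
h=\frac{H(X)}n,\quad \alpha=\E H(X_S),\quad \beta=\E H(X_v|X_S),\quad \gamma=\E H(X_v,X_{S'}).
$$
We must show that $(a+b)h\le\alpha+a\beta$. Shearer's Lemma gives $bh\le\alpha$, which is this inequality for $a=0$. Both sides are affine in $a$, so we may assume $a+b=d+1$. We prove the two bounds
\begin{eqnarray}
(d+1)h&\le&\alpha+a\beta-(a-1)(\gamma-\alpha),\label{first}\\
(d+1)h&\le&\alpha+a\beta+\frac b{d+1}(\gamma-\alpha).\label{second}
\end{eqnarray}
The first finishes the proof if $\gamma\ge\alpha$, and the second does if $\gamma<\alpha$.

For (\ref{first}), apply Shearer's Lemma to the closed neighbourhoods:
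$$
(d+1)h\le\E H(X_{N[v]})\le \E H(X_v,X_S)+\E\sum_{u\in N(v)\setminus S}H(X_u|X_v,X_{S'}).
$$
The first term is $\alpha+\beta$. The sum has $d-b=a-1$ terms. For a uniformly chosen $u\in N(v)\setminus S$, the set $S'\cup\{u\}$ is a uniform $b$-subset of $N(v)$, so the mean of a term is $\alpha+\beta-\gamma$. This gives (\ref{first}).

For (\ref{second}), order $V$ uniformly at random and let $P_v$ be the set of vertices preceding $v$. By the chain rule, $H(X)=\sum_v\E H(X_v|X_{P_v})$. We split each term according to the value of $k_v=|P_v\cap N(v)|$.

The variable $k_v$ is uniform on $\{0,\ldots,d\}$, and given $k_v$ the set $P_v\cap N(v)$ is a uniform subset of $N(v)$ of that size. Hence
\begin{equation}\label{late}
\sum_v\E\big[H(X_v|X_{P_v})\one_{\{k_v\ge b\}}\big]\le\frac{a}{d+1}\,n\beta.
\end{equation}
For the remaining part, take any $u\in N[v]$. Drop the conditioning outside $N[u]$, and apply Lemma \ref{lem-swap} with $A=N(v)$, $B=N[u]\setminus\{v\}$ and $f(R)=H(X_v|X_R)$. We get
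$$
\E\big[H(X_v|X_{P_v})\one_{\{k_v<b\}}\big]\le\E\big[H(X_v|X_{P_v\cap N[u]})\one_{\{|P_v\cap N[u]|<b\}}\big].
$$
Average over $u\in N[v]$ and sum over $v$. For fixed $u$, the indicator on the right selects the set $T_u$ of the first $b$ vertices of $N[u]$. By the chain rule, the selected entropies add up to $H(X_{T_u})$. Since $T_u$ is a uniform $b$-subset of $N[u]$, it contains $u$ with probability $b/(d+1)$. Therefore
$$
\sum_v\E\big[H(X_v|X_{P_v})\one_{\{k_v<b\}}\big]\le\frac1{d+1}\sum_u\E H(X_{T_u})=\frac n{d+1}\left(\alpha+\frac{b(\gamma-\alpha)}{d+1}\right).
$$
Adding (\ref{late}) gives (\ref{second}). \qed

\section{Proof of Theorem \ref{thm-upper}}\label{sec-upper}

Put $m=\lceil d/2\rceil$. Theorem \ref{thm-main} with $a=b=m$, followed by (\ref{holder}), gives
$$
Z^W(G)\le\prod_{uv\in E}\left(Z^{uv}_m\right)^{1/md}.
$$
Since $|E|=nd/2$, it is enough to prove the following statement about a single edge. Throughout this section implied constants are absolute.

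\begin{thm}\label{thm-edge}
Let $d\ge2$, let $A$ be antiferromagnetic, and let $\mu,\nu$ be non-negative weights on $\Omega$. Put
$$
Z_k=\sum_{y,z\in\Omega^k}\ \prod_{i}\mu(y_i)\nu(z_i)\prod_{i,j}A(y_i,z_j)^{d/k}.
$$
Then $Z_m^{1/m}\le d^{O(1)}Z_d^{1/d}$.
\end{thm}

We condition on $j$ spins from each side of $K_{m,m}$, and show that the correlations that remain cost only $O(1/j)$ per edge. Conditioning of this kind is familiar from the study of mean-field approximations (see e.g.\ \cite{JKR}). The extra work here is needed because $\log A$ may be unbounded.

\medskip

\noindent{\em Normalization.} We may assume $A\neq0$. Let $J$ denote the all-ones matrix. For $\varepsilon>0$, the matrix $(I+\varepsilon J)A(I+\varepsilon J)$ is antiferromagnetic and has positive entries. So by continuity we may assume that $A$, $\mu$ and $\nu$ are positive.

For a probability vector $\rho$ on $\Omega$, put $h=A\rho/\sqrt{\rho^TA\rho}$. Let $\bar\mu$ and $\bar\nu$ be the probability vectors proportional to $\mu h^d$ and $\nu h^d$, with operations taken coordinatewise. By Brouwer's theorem we can choose $\rho$ proportional to $(\bar\mu+\bar\nu)/h$.

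As $A$ has only one positive eigenvalue, $(x^TA\rho)^2\ge(x^TAx)(\rho^TA\rho)$ for all real vectors $x$. So $hh^T-A$ is positive semidefinite, and $\rho$ lies in its kernel. Hence there are Euclidean vectors $\xi_i$, with $|\xi_i|<1$, such that
$$
A(i,j)=h_ih_j(1-\ip{\xi_i}{\xi_j})\qquad\mbox{and}\qquad\sum_i(\bar\mu_i+\bar\nu_i)\xi_i=0.
$$
Replacing $A(i,j),\mu,\nu$ by $1-\ip{\xi_i}{\xi_j},\bar\mu,\bar\nu$ divides $Z_k^{1/k}$ by a factor that does not depend on $k$. Merging spins that have the same vector changes nothing.

We may therefore assume that $\Omega$ lies in the open unit ball, that
$$
A(y,z)=1-\ip yz\in(0,2),
$$
and that $\mu,\nu$ are probability measures with opposite means. Write $\tau(g)$ for the integral of $g$ against a measure $\tau$. Then $(\mu\otimes\nu)(A)\ge1$, so Jensen's inequality gives
\begin{equation}\label{one}
Z_k\ge\big((\mu\otimes\nu)(A^{d/k})\big)^{k^2}\ge1\qquad(1\le k\le d).
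\end{equation}
If $d=2$ then $Z_m\le4$ and we are done, so assume $d\ge3$.

\medskip

\noindent{\em A seminorm.} Put $c=2^{-31}$, $M=30/c$ and $\theta(t)=\min\{t/c,1\}$. Call a function $\ell(y)=t+\ip yu$ {\em admissible} if $|t|,|u|\le M$. Let $\cG$ consist of the functions
$$
\theta(1-\ip yu)\quad(|u|\le1)\qquad\mbox{and}\qquad\frac{\ell_1(y)}{\max\{\ell_2(y),1/M\}}\quad(\ell_1,\ell_2\mbox{ admissible}).
$$
For a signed measure $\tau$ on $\Omega$, put $\|\tau\|=\sup_{g\in\cG}|\tau(g)|$.

\begin{lemma}\label{lem-rad}
For $y_1,\ldots,y_j\in\Omega$ and independent uniform signs $\epsilon_i$, we have $\E\|\sum_i\epsilon_i\delta_{y_i}\|^2=O(j)$.
\end{lemma}

\noindent{\em Proof:} Call a family of functions {\em tame} if its members are bounded by $O(1)$ and $\E\sup_g|\sum_i\epsilon_ig(y_i)|^2=O(j)$. The admissible functions form a tame family, because $\E|\sum\epsilon_i|^2=j$ and $\E|\sum\epsilon_iy_i|^2\le j$. Unions, sums and differences of two tame families are tame.

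The contraction principle \cite[Theorem 4.12]{LT} gives
$$
\E\sup_{t\in T}\Big|\sum\epsilon_i\varphi(t_i)\Big|^2\le4\,\E\sup_{t\in T}\Big|\sum\epsilon_it_i\Big|^2
$$
for bounded $T\subseteq{\mathbb R}^j$ and $1$-Lipschitz $\varphi$ with $\varphi(0)=0$. So composition with a fixed Lipschitz function preserves tameness. Taking products also preserves it, since $4fg=(f+g)^2-(f-g)^2$ and squaring is Lipschitz on a bounded interval. The family $\cG$ is built by a bounded number of these operations. \qed

\medskip

\noindent{\em The good event.} Choose $(y_1,\ldots,y_m,z_1,\ldots,z_m)$ with probability proportional to its term in $Z_m$. The distribution is invariant under permuting the $y_i$, and under permuting the $z_i$.

Call $y_i$ {\em bad} if $\prod_jA(y_i,z_j)<2^{-m}$, and define bad $z_j$ symmetrically. Let $Z'$ be the partition function with the vertex carrying $y_i$ deleted. Jensen's inequality and (\ref{one}) give $Z'\le Z_m^{(m-1)/m}\le Z_m$. Hence $y_i$ is bad with probability at most $2^{-d}Z'/Z_m\le2^{-d}$, and the same holds for $z_j$.

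Put $k=\lfloor m/2\rfloor$. Let $\hat p$ and $\hat q$ be the empirical distributions of $y_{k+1},\ldots,y_m$ and of $z_{k+1},\ldots,z_m$. If $y_i$ is not bad, the non-negative numbers $\log_2(2/A(y_i,z_j))$ have sum at most $2m$. So $A(y_i,z_j)<c$ for at most $m/16$ indices $j$, and
\begin{equation}\label{rows}
\hat q\big(\theta(A(y_i,\cdot))\big)\ge7/8.
\end{equation}

For $1\le j\le k$, let $p_j$ and $q_j$ be the empirical distributions of $y_1,\ldots,y_j$ and of $z_1,\ldots,z_j$, and put
$$
\Delta_j=\|\hat p-p_j\|+\|\hat q-q_j\|.
$$
The measure $\hat p$ is the average of the empirical distributions on $j$-subsets of $\{k+1,\ldots,m\}$. By convexity and symmetry,
$$
\E\|\hat p-p_j\|^2\le j^{-2}\,\E\Big\|\sum_{i\le j}(\delta_{y_{k+i}}-\delta_{y_i})\Big\|^2.
$$
Exchanging $y_i$ with $y_{k+i}$ preserves the distribution, so random signs may be inserted in the sum. Lemma \ref{lem-rad}, applied on both sides of $K_{m,m}$, then gives
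\begin{equation}\label{delta}
\E\Delta_j^2=O(1/j).
\end{equation}
Let $\cE_j$ be the event that no $y_i$ or $z_i$ is bad and that $\Delta_j\le1/16$. It fails with probability at most $2m2^{-d}+256\,\E\Delta_j^2=O(1/j)$. Put
$$
T_j=(y_1,\ldots,y_j,z_1,\ldots,z_j,\one_{\cE_j}),\qquad
L=\log\mu(y_m)+\log\nu(z_m)+d\log A(y_m,z_m).
$$

\begin{lemma}\label{lem-step}
For $1\le j\le k$,
$$
H(y_m|T_j)+H(z_m|T_j)+\E L\le\frac1d\log Z_d+O(d/j).
$$
\end{lemma}

\noindent{\em Proof:} Condition on a value of $T_j$, and write $\E'$ for the conditional expectation. Let $\pi$ be the conditional distribution of $(y_m,z_m)$, with marginals $p$ and $q$. The left side of the lemma is the mean, over $T_j$, of
$$
\Phi=H(p)+p(\log\mu)+H(q)+q(\log\nu)+d\,\pi(\log A).
$$
By (\ref{gibbs}) we always have $\Phi\le d\log2$. In view of (\ref{one}), (\ref{delta}) and the bound on the probability that $\cE_j$ fails, it suffices to prove that on $\cE_j$,
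\begin{equation}\label{goal}
\Phi\le\frac1d\log Z_d+2d\,\E'\Delta_j^2.
\end{equation}

The variable $T_j$ is unchanged by permuting $y_{k+1},\ldots,y_m$ or $z_{k+1},\ldots,z_m$. Hence $\pi=\E'(\hat p\otimes\hat q)$, $p=\E'\hat p$ and $q=\E'\hat q$. As $p_j$ and $q_j$ are determined by $T_j$, it follows that
\begin{equation}\label{close}
\|\hat p-p\|+\|\hat q-q\|\le\Delta_j+\E'\Delta_j\le1/8.
\end{equation}
Each $y$ in the support of $p$ occurs as $y_m$ in some outcome with the given value of $T_j$. So (\ref{rows}) and (\ref{close}) give
\begin{equation}\label{rows2}
q\big(\theta(A(y,\cdot))\big)\ge3/4.
\end{equation}
The symmetric statement holds for each $z$ in the support of $q$.

Sinkhorn's theorem \cite{Sink} says that a positive matrix can be scaled by positive diagonal matrices to have any prescribed positive row and column sums with equal totals. So there are positive functions $\phi$ and $\psi$, on the supports of $p$ and $q$, such that
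$$
\sigma(y,z)=B(y,z)p(y)q(z),\qquad B(y,z)=\phi(y)\psi(z)A(y,z),
$$
defines a distribution with marginals $p$ and $q$.

We claim that $\phi,\psi\le M$. Choose a value $\phi_0$ of $\phi$ with $p(\phi\le\phi_0)\ge2/3$ and $p(\phi\ge\phi_0)\ge1/3$, and choose $\psi_0$ in the same way. Multiplying $\phi$ and dividing $\psi$ by a constant, we may assume $\phi_0=\psi_0$. Then
$$
1/3\le\sigma(\phi\le\phi_0,\ \psi\le\psi_0)\le2\psi_0^2,
$$
so $\psi_0\ge1/\sqrt6$. Using $A\ge c\,\theta(A)$, $\theta\le1$ and (\ref{rows2}), we obtain
\begin{equation}\label{phi}
\frac1{\phi(y)}=\sum_zq(z)\psi(z)(1-\ip yz)\ge c\,\psi_0\left(\frac13-\frac14\right)\ge\frac1M.
\end{equation}
The same argument applies to $\psi$, which proves the claim.

The sum in (\ref{phi}) is therefore an admissible function of $y$. So on the support of $p$, which contains that of $\hat p$, the functions $\phi(y)$ and $\phi(y)\ip yu$ with $|u|\le1$ agree with members of $\cG$. The same is true for $\psi$. Now $B(y,z)=\phi(y)\psi(z)-\ip{\phi(y)y}{\psi(z)z}$, and $B$ has mean $1$ in either variable, with respect to $p$ or $q$, when the other is fixed. Using (\ref{close}) in the last step,
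\begin{eqnarray}
\pi(\log B)\le\pi(B)-1&=&\E'\big[\big((\hat p-p)\otimes(\hat q-q)\big)(B)\big]\nonumber\\
&\le&2\,\E'\big[\|\hat p-p\|\,\|\hat q-q\|\big]\ \le\ 2\,\E'\Delta_j^2.\label{gain}
\end{eqnarray}

To bound $Z_d$ from below, we use the standard entropy construction for complete bipartite graphs (see e.g.\ \cite{Sze}). Choose $z$ from $q$. Let ${\bf Y}$ consist of $d$ independent samples from $\sigma(\cdot|z)$, and let ${\bf Z}$ consist of $d$ copies of $z$ that are conditionally independent given ${\bf Y}$. Each edge of $K_{d,d}$ then has distribution $\sigma$, whose mutual information is $\sigma(\log B)$. Since $H({\bf Y})\le dH(p)$,
$$
H({\bf Y},{\bf Z})=dH({\bf Y},z)-(d-1)H({\bf Y})\ge dH(p)+dH(q)-d^2\sigma(\log B).
$$
By (\ref{gibbs}),
$$
\frac1d\log Z_d\ge H(p)+p(\log\mu)+H(q)+q(\log\nu)+d\,\sigma(\log(A/B)).
$$
The function $\log(A/B)$ is a function of $y$ plus a function of $z$, so we may replace $\sigma$ by $\pi$. The right side becomes $\Phi-d\,\pi(\log B)$, and (\ref{gain}) gives (\ref{goal}). \qed

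\medskip

\noindent{\em Proof of Theorem \ref{thm-edge}:} Let $F_i=(y_1,\ldots,y_i,z_1,\ldots,z_i)$. By the equality case of (\ref{gibbs}), the chain rule and symmetry,
$$
\log Z_m=H(F_m)+m\,\E L\le\sum_{i=0}^{m-1}\big(H(y_m|F_i)+H(z_m|F_i)+\E L\big).
$$
The term $i=0$ is at most $d\log2$. For $i\ge1$ put $j=\min\{i,k\}$. Then $H(y_m|F_i)\le H(y_m|F_j)\le H(y_m|T_j)+\log2$, and likewise for $z_m$. Lemma \ref{lem-step} and (\ref{one}) give
$$
\log Z_m\le\frac md\log Z_d+O\left(\sum_{i=1}^{m-1}\frac d{\min\{i,k\}}\right)=\frac md\log Z_d+O(d\log d).
$$
Dividing by $m\ge d/2$ completes the proof. \qed

\section{Proof of Theorem \ref{thm-counter}}\label{sec-counter}

Both examples hide a ferromagnetic interaction inside an antiferromagnetic matrix. We use the fact that a matrix of rank one minus a positive semidefinite matrix has at most one positive eigenvalue.

\medskip

\noindent{\em Proof of (i):} Let $n$ be the least multiple of $6$ with $2n/3\ge d$. On ${\mathbb Z}_n$, join two elements if they are incongruent modulo $3$. This graph is regular, of degree between $d$ and $d+3$. Its edges $\{x,x+1\}$ split into two perfect matchings, and its edges $\{x,x+2\}$ form a $2$-factor. Deleting some of these three subgraphs leaves a $d$-regular $3$-colourable graph $G$ on $n=3d/2+O(1)$ vertices.

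Put $r=\lfloor d/5\rfloor$. For $s,s'\in\{\pm1\}^r$ define
$$
F(s,s')=\prod_{i=1}^re^{(1+s_is_i')/d}=\prod_{i=1}^r\left(1+(e^{2/d}-1)\one_{\{s_i=s_i'\}}\right).
$$
Then $1\le F\le e^{2/5}<3/2$. Expanding the last product shows that $F-J$ is positive semidefinite. On $\Omega=\{1,2,3\}\times\{\pm1\}^r$ put
$$
A\big((x,s),(x',s')\big)=\left\{\begin{array}{ll}F(s,s')&\mbox{if $x\ne x'$,}\\3-2F(s,s')&\mbox{if $x=x'$.}\end{array}\right.
$$
The entries of $A$ are positive, and $A=J-(3I_3-J_3)\otimes(F-J)$. Since $3I_3-J_3$ is positive semidefinite, $A$ is antiferromagnetic.

Fixing the first coordinates to be a proper $3$-colouring gives $\hom(G,A)\ge\hom(G,F)$. Since $3-2F\le F$, we also have $\hom(K_{d,d},A)\le3^{2d}\hom(K_{d,d},F)$. For a $d$-regular graph $\Gamma$, let
$$
I(\Gamma)=\E\exp\Big(\frac1d\sum_{uv\in E(\Gamma)}s_us_v\Big),
$$
where the $s_v$ are independent uniform signs. Then $\hom(\Gamma,F)=\big((2\sqrt e)^{|V(\Gamma)|}I(\Gamma)\big)^r$, and so
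\begin{equation}\label{ratio}
\frac{\hom(G,A)^{1/n}}{\hom(K_{d,d},A)^{1/2d}}\ge\frac13\left(\frac{I(G)^{1/n}}{I(K_{d,d})^{1/2d}}\right)^r.
\end{equation}

We compare both quantities on the right with the critical Curie--Weiss model, for which the following estimate is classical. If $M_k$ is a sum of $k$ independent uniform signs, then
$$
Q_k:=\E e^{M_k^2/2k}=\sqrt{\frac k{2\pi}}\int_{\mathbb R}\big(e^{-x^2/2}\cosh x\big)^k\,dx=\Theta(k^{1/4}).
$$
The last equality holds because $x^2/2-\log\cosh x$ lies between two positive multiples of $\min\{x^2,x^4\}$.

Summing over one side of $K_{d,d}$ and using $\cosh x\le e^{x^2/2}$ gives
$$
I(K_{d,d})=\E\cosh^d(M_d/d)\le Q_d.
$$
For $G$, condition on $M_n=\sum_vs_v$. Each product $s_us_v$ with $u\ne v$ has conditional mean $(M_n^2-n)/(n(n-1))$, so Jensen's inequality gives
$$
I(G)\ge\E\exp\left(\frac{M_n^2-n}{2(n-1)}\right)\ge\frac{Q_n}e.
$$
The logarithm of the right side of (\ref{ratio}) is therefore at least
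$$
\frac r4\left(\frac{\log n}n-\frac{\log d}{2d}\right)-O(1)=\frac{\log d}{120}-O(1).
$$
\qed

\medskip

\noindent{\em Proof of (ii):} Let $G$ be a triangle with one pendant edge attached at one vertex and two at another, so that the vertices of the triangle have degrees $2$, $3$ and $4$. Let $e_2,e_3,e_4$ be unit vectors in the plane with pairwise inner products $-1/2$. The spins are the vector $0$, which has {\em level} $1$, and the vectors $\pm e_k$, which have level $k$. Write $k(x)$ for the level of $x$. For $0<t<1/2$ and $R>1$ put
$$
A(x,y)=R^{2k(x)+2k(y)}(1-2t\ip xy),\qquad\gl_0=R^{-1},\qquad\gl_{\pm e_k}=\tfrac12R^{-k^2}.
$$
The matrix $A$ is antiferromagnetic.

A vertex of degree $j$ with a spin of level $k$ contributes the power $R^{2kj-k^2}=R^{j^2-(k-j)^2}$. So if $\Gamma$ has all its degrees in $\{1,2,3,4\}$, then
$$
\lim_{R\to\infty}R^{-\sum_vd(v)^2}Z(\Gamma)=\E\prod_{uv\in E(\Gamma)}(1-2t\ip{x_u}{x_v}),
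$$
where the $x_v$ are independent and $x_v$ is uniform on the spins of level $d(v)$. An edge at a vertex of degree $1$ contributes the factor $1$. An edge joining two different degrees greater than $1$ contributes $1+ts_us_v$, where $s_v$ is the sign of $x_v$.

For $\Gamma=G$ the limit is thus $1+t^3$. For $\Gamma=K_{d(u),d(v)}$ with $uv\in E(G)$ it is $1+O(t^4)$, because only edge sets with all degrees even contribute, and a non-empty such set in a bipartite graph has at least four edges. The normalizing powers of $R$ on the two sides of Conjecture \ref{conj} agree, since $\sum_{uv\in E(G)}(d(u)+d(v))=\sum_vd(v)^2$. The conjectured inequality therefore fails when $t$ is small and $R$ is then taken large. \qed

\end{document}
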